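\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\Pin}{\mathcal P}
\newcommand{\dE}{\vec E}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\title{Belief Propagation for Continuous State Spaces\\ without Contractivity: Message-Passing at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cost of computing a belief propagation (BP) fixed point in a graphical model with continuous variables. Earlier quantitative guarantees require a tree or a contractive BP update, and their cost per edge grows faster than $1/\delta$, where $\delta$ is the squared error. We give a stochastic message-passing algorithm that solves the BP equations to mean-squared residual $\delta$ with $O(1/\delta)$ operations per edge. It applies to every graph of bounded degree and every continuous, strictly positive Mercer kernel, with no contractivity and no assumed rate of eigenvalue decay. For trees and contractive models, the same rate holds for the distance to the fixed point. We prove that the order $1/\delta$ is optimal, and that without a stability assumption the distance can require $\Omega(\delta^{-3})$ operations. For finite alphabets, the underlying deterministic scheme has complexity polynomial in the maximum degree, where the earlier bound was exponential.
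\end{abstract}

\section{Introduction}

Belief propagation (BP) is a standard method for approximating the marginals of a graphical model. On a graph with cycles, its fixed points are the stationary points of the Bethe free energy~\cite{YFW}, and the iteration itself may fail to converge. Continuous variables add a second difficulty, since each message is a function and each update is an integral. Messages have accordingly been approximated by mixtures~\cite{Sud}, particles~\cite{IM} and kernel embeddings~\cite{Song}.

The closest work to this paper is that of Noorshams and Wainwright~\cite{NW}, whose SOSMP algorithm combines orthogonal series with Monte Carlo updates. They analyze it on trees and under a contractivity condition. For contractive models with kernel potentials, their Theorem~3 gives squared error $\delta$ after
\begin{equation}\label{old}
O\Big(r^*\Big(\sum_{j\le r^*}\lambda_j^2\Big)\frac1\delta\log\frac1\delta\Big),
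\qquad r^*=\min\{r:\lambda_r\le\delta\},
\end{equation}
operations per edge, where $\lambda_j$ are the eigenvalues of the kernel. For $\lambda_j\asymp j^{-\alpha}$ this is $\delta^{-1-1/\alpha}\log(1/\delta)$. They leave open whether contractivity can be relaxed. In a separate line of work, on discrete models, researchers have replaced BP by descent on the Bethe free energy~\cite{WT,TW,Yui,KTT}. The best worst-case bound known to us is due to Shin~\cite{Shin}. It is polynomial for binary models of degree $O(\log n)$ and exponential in the degree in general.

In this paper, we remove both the contractivity condition and the factor $r^*\log(1/\delta)$. We first show that a modified update, in which each belief is pinned on the cells of a coarse partition, drives the BP residual to zero on every graph (Theorem~\ref{ThmExact}). This also removes Shin's restriction on the degree. Our main result is a stochastic version that costs $O(1/\delta)$ operations per edge in total (Theorem~\ref{ThmMain}). We then prove matching lower bounds (Theorem~\ref{ThmLower}).

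Several ingredients have precedents. Fixing beliefs and solving for messages by scaling is the idea of Welling and Teh~\cite{WT,TW}. The use of Hilbert's metric for such iterations goes back to~\cite{Bir,FL}, and our belief update is a generalized conditional gradient step~\cite{MF}. Spending fewer samples on finer scales is familiar from Monte Carlo methods for integral equations~\cite{Hei}. Our rule for refreshing estimates is a coordinatewise form of the DASHA estimator~\cite{TR}, and the lower bounds use Bakhvalov's random bumps~\cite{Bak}.

Section~\ref{SecBack} fixes the setting and Section~\ref{SecAlg} describes the algorithm. The results are stated in Section~\ref{SecThm} and proved in Section~\ref{SecProof}, with the supporting lemmas proved in the appendices.

\section{Background}\label{SecBack}

\subsection{Graphical models and belief propagation}

Let $G=(V,E)$ be a graph with maximum degree $d$ and no isolated vertices. Write $N(v)$ for the neighbors of $v$ and $\dE$ for the set of directed edges. Given a probability space $(\X,\mu)$, we consider the density proportional to $\prod_v\psi_v(x_v)\prod_{\{u,v\}\in E}\psi_{uv}(x_u,x_v)$. The node potentials are positive and integrable, and the edge potentials are scaled so that
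\[
1\le\psi_{uv}\le K\qquad\text{for some }K\ge2 .
\]
A message is a function bounded away from $0$ and $\infty$, and we write $\bar m=m/\int m\,d\mu$. For a probability density $p$, put $(\psi p)(x)=\int\psi_{uv}(x,y)p(y)\mu(dy)$, which lies in $[1,K]$. The BP update is
\[
F_{v\to u}(m)=\overline{\psi p},\qquad p\propto\psi_v\prod_{s\in N(v)\setminus u}m_{s\to v}.
\]
We compare positive functions in Hilbert's metric $H(f,g)=\sup\log(f/g)-\inf\log(f/g)$, and we define the \emph{mean-squared residual}
\[
\Res(m)=\frac1{|\dE|}\sum_{e\in\dE}\|\bar m_e-F_e(m)\|_{L^2}^2 .
\]
Messages are \emph{regular} if $\sup m_e\le4K\inf m_e$ on every edge. All fixed points are regular.

\subsection{Kernel potentials and operation counts}

The stochastic algorithm uses the following assumption.

\medskip\noindent\textbf{Condition A.} The space $\X$ is a compact metric space, $\mu$ has full support, and $1\le\psi_v\le K$. The edge potentials share a modulus of continuity, and each has a pointwise expansion
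\[
\psi_{uv}(x,y)=\sum_j\lambda_j\phi_j(x)\phi'_j(y),\qquad
\sum_j\lambda_j\phi_j^2\le K,\qquad\sum_j\lambda_j(\phi'_j)^2\le K,
\]
with orthonormal systems $\{\phi_j\}$, $\{\phi'_j\}$ and $\lambda_1\ge\lambda_2\ge\dots>0$.

\medskip
By Mercer's theorem, every continuous positive semidefinite kernel with values in $[1,K]$ has such an expansion. Integrating gives $\sum_j\lambda_j\le K$. The expansions may depend on the edge. We write $\phi_j$ for the system at either end of an edge, since the variable involved determines which one is meant.

One operation is an elementary operation on reals, a uniform random draw, a draw from $\mu$, or an evaluation of $\psi_v$, $\lambda_j$, $\phi_j$ or the cell containing a point. The cells and a finite net $\X_0$, both introduced below, are given in advance. They do not depend on the accuracy or on the node potentials, and on a cube both can be grids. No integrals are precomputed.

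\section{Description of the algorithm}\label{SecAlg}

\subsection{Pinned message updates}

Partition $\X$ into $q$ cells of positive measure. The partition is \emph{fine} if, on every edge and in both orientations,
\[
|\log\psi_{uv}(x,y)-\log\psi_{uv}(x',y)|\le\zeta:=\frac1{d(K+1)}
\]
for all $y$ and all $x,x'$ in a common cell. For a finite alphabet, the singletons form a fine partition. Under Condition~A, so do the Voronoi cells of a maximal separated set at a small enough scale.

For each cell $c$, let
\[
Z_{v,c}(m)=\int_c\psi_v\prod_{s\in N(v)}m_{s\to v}\,d\mu,\qquad
\omega_v(m)(c)=\frac{Z_{v,c}(m)}{\sum_{c'}Z_{v,c'}(m)} .
\]
Thus $\omega_v(m)$ lists the cell masses of the belief at $v$. We let each node keep its own positive probability vector $w_v$ on the cells, and use it in place of these masses. For $e=(v\to u)$, the \emph{pinned update} is $\Pin_e(w,m)=\psi\,p_e(w,m)$, where the density $p_e$ is given by
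\[
p_e(w,m)(y)\propto\frac{w_v(c)}{Z_{v,c}(m)}\,\psi_v(y)\prod_{s\in N(v)\setminus u}m_{s\to v}(y)\qquad(y\in c).
\]
Note that $\Pin_e(\omega(m),m)\propto F_e(m)$. The exact scheme is
\begin{equation}\label{exact}
m^{t+1}=\Pin(w^t,m^t),\qquad w^{t+1}=(1-\eta)w^t+\eta\,\omega(m^t),\qquad\eta=\frac1{72dK^4},
\end{equation}
started from $m^0_e=\psi\mathbf 1$ and $w^0=\omega(\mathbf 1)$.

\subsection{Orthogonal series expansion}

Assume Condition~A, and represent messages as $m_e=\sum_j\lambda_ja_{e,j}\phi_j$. For $e=(v\to u)$, define
\[
W_{e,c}=\int_c\psi_v\prod_{s\ne u}m_{s\to v}\,d\mu,\qquad
B_{e,c,j}=\int_c\phi_j\,\psi_v\prod_{s\ne u}m_{s\to v}\,d\mu .
\]
Then $\Pin_e(w,m)=\sum_j\lambda_jb_{e,j}\phi_j$, where
\begin{equation}\label{theta}
b_e=\sum_c\theta_{e,c}B_{e,c},\qquad
\theta_{e,c}=\frac{w_v(c)/Z_{v,c}}{\sum_{c'}w_v(c')W_{e,c'}/Z_{v,c'}} .
\end{equation}

Each of $Z_{v,c}$, $W_{e,c}$ and $\lambda B_{e,c}:=(\lambda_jB_{e,c,j})_j$ is a matrix-vector product $MX$. To see this, let $J=(j_s)$ contain one index for each incoming message involved. Put $\lambda_J=\prod_s\lambda_{j_s}$, $\phi_J=\prod_s\phi_{j_s}$, and
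\[
X_J=\prod_sa_{s\to v,j_s},\qquad M_{iJ}=\gamma_i\lambda_J\int_c\chi_i\,\phi_J\,\psi_v\,d\mu .
\]
For $\lambda B$ we take $(\gamma_i,\chi_i)=(\lambda_i,\phi_i)$. For $Z$ and $W$ there is one row, with $\gamma_1=1$ and $\chi_1\equiv1$.

Given a horizon $T$, we form a sparse estimate $\widehat M$. If $\gamma_i^2\lambda_J<1/T$, we set $\widehat M_{iJ}=0$. Otherwise we replace the integral by its average over $\lceil T\gamma_i\lambda_J\rceil$ draws from $\mu$. Define $\|M\|_\star=\sum_J\big(\sum_i|M_{iJ}|^{2/3}\big)^{3/2}$.

\begin{lemma}\label{LemMC}
The matrix $\widehat M$ can be built in $CT$ operations, and it satisfies $\E\|\widehat M-M\|_F^2\le C/T$ and $\E\|\widehat M\|_\star\le C$. Here $C$ depends only on $d$ and $K$.
\end{lemma}

\subsection{Lazy stochastic updates}

We can afford only a bounded number of operations per iteration, so the products cannot be recomputed. Let $M$ be a matrix with finitely many nonzero entries, let $X^0,X^1,\dots$ be its inputs, and fix $A\ge1$. For each nonzero entry, set
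\[
\pi_{iJ}=\min\Big\{1,\;A|M_{iJ}|^{2/3}\Big(\sum_{i'}|M_{i'J}|^{2/3}\Big)^{1/2}\Big\},\qquad g^0_{iJ}=X^0_J .
\]
At each time $t\ge1$, independently with probability $\pi_{iJ}$, we \emph{refresh} the entry by setting
\[
g^t_{iJ}=X^{t-1}_J+(X^t_J-X^{t-1}_J)/\pi_{iJ}.
\]
Otherwise $g^t_{iJ}=g^{t-1}_{iJ}$. The \emph{lazy product} is the vector $Y^t$ with $Y^t_i=\sum_JM_{iJ}g^t_{iJ}$.

\begin{lemma}\label{LemLazy}
Suppose that the inputs are bounded and that the coins at time $t$ are independent of the earlier coins and of $X^0,\dots,X^t$. Then at most $A\|M\|_\star$ entries are refreshed per iteration in expectation, and
\[
\sum_{t<T}\E\|Y^t-MX^t\|_2^2\le\frac6{A^2}\sum_{1\le t<T}\E\|X^t-X^{t-1}\|_2^2 .
\]
\end{lemma}

\subsection{Precise description of the algorithm}

Put $R=\max\{K(2K)^d,\,2^d/\min_c\mu(c)\}$ and $R_1=qR^4$. If the messages take values in $[\frac12,2K]$, then
\begin{equation}\label{ranges}
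Z_{v,c},W_{e,c}\in[1/R,R],\qquad\|B_{e,c}\|_2\le R,\qquad\theta_{e,c}\le R^3,\qquad\|b_e\|_2\le R_1,
\end{equation}
where the second bound is Bessel's inequality.

Fix a threshold $\lambda_*\le1/(576KR_1^2)$. An index $j$ is \emph{low} if $\lambda_j>\lambda_*$ and \emph{high} otherwise. There are at most $K/\lambda_*$ low indices. Choose a finite set $\X_0$ such that every $x$ has some $x_0\in\X_0$ with $\|\psi_{uv}(x,\cdot)-\psi_{uv}(x_0,\cdot)\|_{L^2}\le1/(16R_1)$ for all directed edges. A vector $a^\lo$ of low coefficients is \emph{valid} if
\[
\|a^\lo\|_2\le2R_1\qquad\text{and}\qquad\tfrac34\le\sum_{j\text{ low}}\lambda_ja_j\phi_j\le K+\tfrac14\quad\text{on }\X_0 .
\]
The high coefficients are built from auxiliary vectors $z_{e,c}$, which follow $B_{e,c}^\hi$ slowly. They are supported on the high indices with $\lambda_j^2\ge1/(TK^d)$, because all other high rows of $\widehat M$ vanish. The algorithm is given in Figure~\ref{FigAlg}.

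\begin{figure}[ht]
\fbox{\parbox{0.97\textwidth}{
\textbf{Lazy pinned message-passing.}
\begin{enumerate}
\item Build the matrices $\widehat M$. Let $w^0_v$ be uniform, $z^0_{e,c}=0$ and $a_e^{0,\hi}=0$. Let $a_e^{0,\lo}$ consist of the empirical means of the low $\phi_j$ over $\lceil128K^3/\lambda_*\rceil$ draws from $\mu$, redrawn until it is valid.
\item For $t=0,\dots,T-1$, carry out each of the following steps on all edges $e=(v\to u)$.
\begin{enumerate}
\item Update the lazy products of the matrices $\widehat M$, obtaining $\widehat Z_{v,c}$, $\widehat W_{e,c}$ and $\widehat{\lambda B}_{e,c}$. Update the lazy product $\widehat{\lambda z}_{e,c}$ of $\operatorname{diag}(\lambda_j)$, restricted to the indices above, with input $z^t_{e,c}$. Clip $\widehat Z$ and $\widehat W$ to $[1/R,R]$.
\item Compute $\hat\theta^t_{e,c}$ from~\eqref{theta} using $w^t,\widehat Z,\widehat W$. Let $\hat w^t_v\propto\widehat Z_{v,\cdot}$ be a probability vector, and set $w_v^{t+1}=(1-\eta)w_v^t+\eta\hat w_v^t$.
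\item Form the candidate $\big(\lambda_j^{-1}\sum_c\hat\theta^t_{e,c}\widehat{\lambda B}_{e,c,j}\big)_{j\text{ low}}$. Take it as $a_e^{t+1,\lo}$ if it is valid, and otherwise keep $a_e^{t,\lo}$.
\item With $\Pi$ the Euclidean projection onto the ball of radius $3R$, set
\[
z^{t+1}_{e,c}=\Pi\Big(z^t_{e,c}+\lambda_*^{-1}\big(\widehat{\lambda B}{}^{\,\hi}_{e,c}-\widehat{\lambda z}_{e,c}\big)\Big),\qquad
a_e^{t+1,\hi}=\sum_c\hat\theta^t_{e,c}z^{t+1}_{e,c}.
\]
\end{enumerate}
\item Output the messages $\widehat m=m^t$ at a common time $t$, drawn in advance uniformly from $\{0,\dots,T-1\}$.
\end{enumerate}}}
\caption{The stochastic algorithm. The vectors in Step 2(d) are stored implicitly, as described in Section~\ref{SecCost}.}\label{FigAlg}
\end{figure}

\section{Theoretical guarantees}\label{SecThm}

\subsection{Bounds for exact updates}

Our first result does not use Condition~A.

\begin{theorem}\label{ThmExact}
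For any graph and any fine partition, the iterates~\eqref{exact} satisfy
\[
\sum_{t=0}^\infty\frac1{|\dE|}\sum_{e\in\dE}H\big(F_e(m^t),m^t_e\big)^2\le c\,d^2K^8\log K,
\]
where $c$ is a universal constant.
\end{theorem}

With singleton cells, an iteration and a test of the residual both take $O(q^2|E|)$ operations. This gives the following consequence.

\begin{corollary}\label{CorFinite}
For an alphabet of size $q$, messages with $\max_eH(F_e(m),m_e)\le\epsilon$ are found within $O(d^2K^8\log K\cdot|E|/\epsilon^2)$ iterations, each of $O(q^2|E|)$ arithmetic operations.
\end{corollary}

For binary models on $n$ nodes, Shin's bound for the same task is $(|\psi|+2)^{O(d)}n^2\epsilon^{-4}\log^3(n/\epsilon)$ iterations, where $|\psi|$ bounds all potentials and their reciprocals. He also bounds the bit complexity, which we do not address. Corollary~\ref{CorFinite} is polynomial for all degrees, and it does not depend on the node potentials.

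\subsection{Optimal rates for kernel classes}

We now state the main result.

\begin{theorem}\label{ThmMain}
Suppose that Condition~A holds and that the partition is fine. There are constants $\lambda_*$, $A$ and $C$, depending only on $d$, $K$, the partition and $|\X_0|$, such that the following holds for every graph of maximum degree $d$ and every $T\ge1$. The algorithm of Figure~\ref{FigAlg} performs at most $CT$ operations per edge in expectation. It outputs regular messages with at most $C\sqrt T$ coefficients each, and
\[
\E\,\Res(\widehat m)\le C/T .
\]
In particular, $O(1/\delta)$ operations per edge suffice for mean-squared residual $\delta$.
\end{theorem}

The constant does not depend on the size of the graph, and the rate does not depend on how fast the eigenvalues decay. To compare with~\cite{NW}, call BP \emph{contractive} if for some $\Gamma<1$, all edges and all normalized messages,
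\begin{equation}\label{contr}
\|F_{v\to u}(m)-F_{v\to u}(m')\|_{L^2}^2\le\frac{\Gamma^2}{|N(v)|-1}\sum_{s\in N(v)\setminus u}\|m_{s\to v}-m'_{s\to v}\|_{L^2}^2 .
\end{equation}
At a leaf $v$ the update is constant and nothing is required. Call a fixed point $m^*$ \emph{nondegenerate} if $I-DF(m^*)$ has a bounded inverse on $C(\X)^{\dE}$. On a tree $DF$ is nilpotent, so this always holds.

\begin{corollary}\label{CorDist}
Suppose that Condition~A holds.
\begin{enumerate}
\item[(a)] If BP is contractive with fixed point $m^*$, run the algorithm with the single cell $\X$. For suitable $\lambda_*$ and $A$, it costs $CT$ expected operations per edge and achieves
\[
\max_e\E\|\overline{\widehat m}_e-m_e^*\|_{L^2}^2\le C/T .
\]
The constants may depend on $\Gamma$, but not on the size of the graph.
\item[(b)] If all fixed points are nondegenerate, then the output in Theorem~\ref{ThmMain} satisfies
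\[
\E\inf_{m^*=F(m^*)}\max_e\|\overline{\widehat m}_e-m_e^*\|_{L^2}^2\le C'/T,
\]
where $C'$ depends on the model.
\end{enumerate}
\end{corollary}

Part (a) uses the contractivity condition and the error criterion of~\cite[Theorem~3]{NW}, and it replaces the bound~\eqref{old} by $O(1/\delta)$. Part (b) covers all trees, with no logarithmic factors and no error floor. It also covers models with several fixed points.

\subsection{Lower bounds}

Let $\X=[0,1]\cup[2,3]$ with the uniform measure. Let $\sigma$ equal $1$ on the first interval and $-1$ on the second, and put $\psi_{uv}(x,y)=2+\sigma(x)\sigma(y)$ on every edge. The node potentials are unknown continuous functions with values in $[1,3]$, so Condition~A holds with $K=3$. We allow any randomized adaptive algorithm and charge only for evaluations of the node potentials, in expectation and in the worst case.

\begin{theorem}\label{ThmLower}
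There are constants $c_d,c>0$ such that the following hold.
\begin{enumerate}
\item[(a)] On every graph of maximum degree $d$, and for $\delta\le c_d$, any algorithm that always outputs regular messages with $\E\,\Res\le\delta$ needs at least $c_d|E|/\delta$ evaluations.
\item[(b)] On the complete graph with four vertices, the fixed point $m^*$ is unique for all node potentials. Nevertheless, for $\delta\le c$, achieving $\max_e\E\|\bar m_e-m^*_e\|_{L^2}^2\le\delta$ needs at least $c\,\delta^{-3}$ evaluations.
\end{enumerate}
\end{theorem}

Part (a) shows that Theorem~\ref{ThmMain} is optimal. It also shows that Corollary~\ref{CorDist} is optimal, since on a perfect matching the residual is the mean-squared distance to $m^*$. Part (b) shows that the residual in Theorem~\ref{ThmMain} cannot be replaced by the distance. Both bounds persist if the algorithm may sample from $\psi_v$ times a known function, as SOSMP does, because rejection sampling simulates such a draw with at most three evaluations on average.

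\section{Proofs}\label{SecProof}

\subsection{Proof of Theorem~\ref{ThmExact}}

Let $\kappa=(K-1)/(K+1)$, let $H_c$ be Hilbert's metric restricted to the cell $c$, and define
\[
\rho(f,g)=\max\Big\{\frac1\kappa H(f,g),\;\frac2\zeta\max_cH_c(f,g)\Big\}\ge H(f,g).
\]
For collections of messages or weights, $\rho$ and $H$ denote the Euclidean norm of the edgewise or nodewise distances. Likewise $\|w\|^2=\sum_v\|w_v\|_1^2$. The following lemma, proved in Appendix~\ref{AppPin}, shows that pinning makes the update contractive.

\begin{lemma}\label{LemPin}
For densities $p,p'$ we have $\rho(\psi p,\psi p')\le4K\|p-p'\|_{L^1}$. Moreover,
\begin{align}
\rho(\Pin(w,m),\Pin(w,m'))&\le\tfrac K{K+1}\,\rho(m,m'),\label{pin1}\\
H(\omega(m),\omega(m'))&\le\sqrt d\,\rho(m,m'),\label{pin2}\\
\|p_{v\to u}(w,m)-p_{v\to u}(w',m)\|_{L^1}&\le2K\|w_v-w_v'\|_1,\label{pin3}\\
\rho(\Pin(w,m),\Pin(w',m))&\le8K^2\sqrt d\,\|w-w'\|,\label{pin4}
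\end{align}
where the last two bounds assume that $m$ takes values in $[1,K]$.
\end{lemma}

We prove Theorem~\ref{ThmExact} in a form that tolerates errors.

\begin{lemma}\label{LemRobust}
Let the partition be fine. Let each $m^t_e$ be of the form $\psi p$, and let $w^{t+1}=(1-\eta)w^t+\eta\hat w^t$, where $w^0$ and $\hat w^t$ consist of positive probability vectors. Put
\[
\varepsilon_t=\rho(m^{t+1},\Pin(w^t,m^t))+H(\hat w^t,\omega(m^t)).
\]
Then, for a universal constant $c$,
\begin{multline*}
\sum_{t<T}\Big\{\rho(F(m^t),m^t)^2+\rho(m^{t+1},m^t)^2+\|w^{t+1}-w^t\|^2\Big\}\\
\le c\,d^2K^8\Big\{|\dE|\log K+\sum_v\KL(w^0_v\,\|\,\omega_v(\mathbf 1))+\sum_{t<T}\varepsilon_t^2\Big\}.
\end{multline*}
\end{lemma}

Theorem~\ref{ThmExact} is the case $\varepsilon_t=0$ and $w^0=\omega(\mathbf 1)$. We prove the lemma in three steps.

\subsubsection{Constructing a potential}

Messages modulo scaling form a complete space under $\rho$. By~\eqref{pin1}, the map $\Pin(w,\cdot)$ therefore has a unique fixed point $m^\circ(w)=\psi p^\circ(w)$, where $p^\circ(w)=p(w,m^\circ(w))$. Write $\omega^\circ(w)=\omega(m^\circ(w))$. From~\eqref{pin1}, \eqref{pin2}, \eqref{pin4} and $K+1\le3K/2$,
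\begin{equation}\label{lipw}
\rho(m^\circ(w),m^\circ(w'))\le\frac L{\sqrt d}\|w-w'\|,\qquad
H(\omega^\circ(w),\omega^\circ(w'))\le L\|w-w'\|,
\end{equation}
with $L=12dK^3$. Together with~\eqref{pin3}, this shows that $p^\circ$ is Lipschitz as a map into $L^1$.

Rescale each $\psi_v$ to have integral one, which changes none of the updates, and define
\[
\Phi(w,p)=\sum_{v,c}w_v(c)\log Z_{v,c}(\psi p)-\sum_{\{u,v\}\in E}\log\int(\psi p_{u\to v})\,p_{v\to u}\,d\mu .
\]
This function is smooth near $(w,p^\circ(w))$, being built from logarithms of bounded multilinear forms that are positive there. Let $\tau_v$ be the density equal to $w_v(c)\psi_v\prod_sm_{s\to v}/Z_{v,c}$ on the cell $c$, where $m=\psi p$. The derivative of $\Phi$ with respect to $p_{u\to v}$ in a direction $\dot p$ is
\[
\int(\psi\dot p)\Big\{\frac{\tau_v}{m_{u\to v}}-\frac{p_{v\to u}}{\int m_{u\to v}\,p_{v\to u}\,d\mu}\Big\}d\mu .
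\]
It vanishes at $p=p^\circ(w)$, because there $p_{v\to u}\propto\tau_v/m_{u\to v}$. Since $p^\circ$ is Lipschitz, the function $g(w)=\Phi(w,p^\circ(w))$ is differentiable with gradient $\log Z_{v,c}(m^\circ(w))$. Up to a constant at each node, this gradient is $\log\omega_v^\circ(w)(c)$.

Our potential is $f(w)=\sum_{v,c}w_v(c)\log w_v(c)-g(w)$. It plays the role of the Bethe free energy with the cell masses held fixed. All messages $\psi p$ lie in $[1,K]$, so
\[
-2|E|\log K\le f(w)-\sum_v\KL(w_v\,\|\,\omega_v(\mathbf 1))\le|E|\log K .
\]
Hence $\Delta:=f(w^0)-\inf f\le3|E|\log K+\sum_v\KL(w^0_v\,\|\,\omega_v(\mathbf 1))$.

\subsubsection{Establishing descent}

By~\eqref{lipw}, the first-order Taylor remainder of $g$ is at most $\frac L4\|w'-w\|^2$ in absolute value. Therefore
\[
f(w')-f(w)\le\sum_v\big\{\KL(w'_v\,\|\,\omega_v^\circ(w))-\KL(w_v\,\|\,\omega_v^\circ(w))\big\}+\frac L4\|w'-w\|^2 .
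\]
Define
\[
\alpha_t=\|w^t-\omega^\circ(w^t)\|,\qquad\beta_t=H(\hat w^t,\omega^\circ(w^t)),\qquad D_t=\rho(m^t,m^\circ(w^t)).
\]
Pinsker's inequality and Hoeffding's lemma give $\frac12\|P-Q\|_1^2\le\KL(P\|Q)\le H(P,Q)^2/8$. In particular, $\|w^{t+1}-w^t\|\le\eta(\alpha_t+\beta_t/2)$. Using the convexity of $\KL$ and $\eta L\le1/2$, we obtain
\begin{equation}\label{descent}
f(w^{t+1})-f(w^t)\le\eta\Big(\frac{\beta_t^2}8-\frac{\alpha_t^2}2\Big)+\frac{L\eta^2}4\Big(\alpha_t+\frac{\beta_t}2\Big)^2\le\frac\eta4(\beta_t^2-\alpha_t^2).
\end{equation}

\subsubsection{Controlling the messages}

Lemma~\ref{LemPin} and~\eqref{lipw} give $D_0\le8K|\dE|^{1/2}$, $\beta_t\le\varepsilon_t+\sqrt dD_t$, and
\[
D_{t+1}\le\frac K{K+1}D_t+\varepsilon_t+\frac{L\eta}{\sqrt d}\Big(\alpha_t+\frac{\beta_t}2\Big).
\]
Let $\alpha,\beta,D,\varepsilon$ be the $\ell^2$ norms of these sequences over $t<T$. Summing~\eqref{descent}, and using $(K+1)L\eta\le1/4$, we find
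\[
\alpha\le\beta+2\sqrt{\Delta/\eta},\qquad\beta\le\varepsilon+\sqrt dD,\qquad
\sqrt dD\le\sqrt d(K+1)(D_0+\varepsilon)+\frac\alpha4+\frac\beta8 .
\]
It follows that $\alpha+\beta+\sqrt dD\le c\sqrt dK^2\big((\Delta+|\dE|)^{1/2}+\varepsilon\big)$.

Finally, $\rho(\Pin(w^t,m^t),m^t)\le2D_t$, so $\rho(m^{t+1},m^t)\le\varepsilon_t+2D_t$. Since $F(m)\propto\Pin(\omega(m),m)$, inequalities~\eqref{pin2} and~\eqref{pin4} also give
\[
\rho(F(m^t),m^t)\le8K^2\sqrt d\big(\alpha_t+\tfrac12\sqrt dD_t\big)+2D_t .
\]
Squaring and summing proves Lemma~\ref{LemRobust}. \qed

\subsection{Proof of Theorem~\ref{ThmMain}}\label{SecMain}

In this section $C$ depends only on $d$, $K$ and the partition, while $C_*$ may also depend on $\lambda_*$. Neither depends on $A$, $T$ or the graph.

\subsubsection{Deterministic bounds}

By the Cauchy--Schwarz inequality and Condition~A,
\[
\Big|\sum_j\lambda_ja_j\phi_j\Big|\le K\|a\|_2,\qquad
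\Big|\sum_{j\text{ high}}\lambda_ja_j\phi_j\Big|\le\sqrt{K\lambda_*}\,\|a^\hi\|_2 .
\]
The algorithm keeps $\|a^\hi\|_2\le3R_1$, so the high part of each message is at most $1/8$ in absolute value. Next,
\[
\sum_j\lambda_j^2(\phi_j(x)-\phi_j(x_0))^2=\|\psi_{uv}(x,\cdot)-\psi_{uv}(x_0,\cdot)\|_{L^2}^2 ,
\]
so a valid low part lies in $[\frac58,K+\frac38]$ on all of $\X$. Thus $\|a^t_e\|_2\le5R_1$ and $\frac12\le m^t_e\le K+\frac12$ at all times. The messages are regular and~\eqref{ranges} applies.

The same inequalities provide a margin. If $b$ is the coefficient vector of some $\psi p$ and $\|b\|_2\le R_1$, then its low part defines a function with values in $[\frac78,K+\frac18]$. Hence
\begin{equation}\label{margin}
\text{every vector within distance $1/(8K)$ of $b^\lo$ is valid.}
\end{equation}
By Markov's inequality, each attempt in Step~1 therefore succeeds with probability at least $1/2$.

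We use two Lipschitz properties. Both follow by telescoping products of bounded functions, since all denominators are bounded below.
\begin{itemize}
\item[(L1)] For messages in $[\frac12,2K]$, the quantities $Z_{v,c}$, $W_{e,c}$ and $B_{e,c}\in\ell^2$ are $C$-Lipschitz in the incoming messages, measured in $L^2$. Also, $\theta$ is $C$-Lipschitz in $(w_v,Z,W)$ on the range~\eqref{ranges}, and $\|\bar m-\bar m'\|_{L^2}\le C\min\{\|m-m'\|_{L^2},H(m,m')\}$.
\item[(L2)] The quantities $p_e\in L^1$, $\Pin_e\in L^\infty$, $F_e\in L^\infty$ and $\log\omega_v$ are unchanged by rescaling messages. On regular messages they are $C$-Lipschitz in $w_v$ and the normalized incoming messages, measured in $L^2$.
\end{itemize}

\subsubsection{Four error bounds}

For the analysis, define the ideal messages $\tilde m^0=\psi\mathbf 1$ and $\tilde m^{t+1}=\Pin(w^t,m^t)$. Let $B^t,\theta^t,b^t$ be the exact quantities in~\eqref{theta} at $(w^t,m^t)$. For $e=(v\to u)$, let $\mathsf n^t_e$ be the sum over cells of the Euclidean errors of the four estimates in Step~2(a), before clipping. Clipping can only reduce these errors. Put
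\begin{align*}
\mathsf e^t_e&=\|m_e^t-\tilde m_e^t\|_{L^2},\\
\mathsf m^t_e&=\|m_e^{t+1}-m_e^t\|_{L^2}+\|w_v^{t+1}-w_v^t\|_1,\\
\mathsf s^t_e&=\|a_e^{t+1}-a_e^t\|_2+\sum_c\|z_{e,c}^{t+1}-z_{e,c}^t\|_2 .
\end{align*}
Let $\mathsf N^2=|\dE|^{-1}\sum_e\sum_{t<T}\E(\mathsf n^t_e)^2$, and define $\mathsf E,\mathsf M,\mathsf S$ in the same way. The last three sequences are bounded by $C$, so these norms are finite, and shifting the time index by one costs at most $C$. We claim that
\begin{align}
\mathsf N&\le C(1+\mathsf S/A),\label{I}\\
\mathsf S&\le C_*(1+\mathsf M+\mathsf N),\label{II}\\
\mathsf E&\le C\lambda_*\mathsf M+C_*(1+\mathsf N),\label{III}\\
\mathsf M+\sqrt{T\,\E\Res(\widehat m)}&\le C(1+\mathsf E+\mathsf N).\label{IV}
\end{align}

These bounds imply the error guarantee. First choose $\lambda_*$ so small that~\eqref{III} and~\eqref{IV} give $\mathsf M\le C_*(1+\mathsf N)$. Then~\eqref{II} gives $\mathsf S\le C_*(1+\mathsf N)$. Now choose $A$ so large that~\eqref{I} gives $\mathsf N\le C_*$. All four norms are then bounded, and~\eqref{IV} yields $\E\Res(\widehat m)\le C_*/T$.

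\paragraph{Proof of~\eqref{I}.}
The inputs satisfy $\|X^t\|_2\le C$ and $\|X^t-X^{t-1}\|_2\le C\sum_{s\in N(v)}\mathsf s^{t-1}_{s\to v}$. The error of a lazy product is at most
\[
\|Y^t-\widehat MX^t\|_2+\|\widehat M-M\|_F\|X^t\|_2 .
\]
For the first term, apply Lemma~\ref{LemLazy} conditionally on all the matrices and the initialization. For the second, apply Lemma~\ref{LemMC}. The product $\widehat{\lambda z}$ has only the first term.

\paragraph{Proof of~\eqref{II} and~\eqref{III}.}
By (L1), we have $|\hat\theta^t_{e,c}-\theta^t_{e,c}|\le C\mathsf n_e^t$. Also, the one-step changes of $B^t,\theta^t,b^t$ on $e$ are at most $C$ times the sum of $\mathsf m^t$ over the directed edges at $v$.

The candidate in Step~2(c) is within $C_*\mathsf n^t_e$ of $b_e^{t,\lo}$. If it is rejected, then its error exceeds $1/(8K)$ by~\eqref{margin}, while the retained vector has error at most $3R_1$. In both cases,
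\begin{equation}\label{low}
\|a_e^{t+1,\lo}-b_e^{t,\lo}\|_2\le C_*\mathsf n^t_e .
\end{equation}
For the high coefficients we use the following lemma, proved in Appendix~\ref{AppTrack}.

\begin{lemma}\label{LemTrack}
Let $\Lambda$ be diagonal with entries in $[0,1]$, and let $\|B^t\|_2\le R$. If $z^0=0$ and $z^{t+1}=\Pi(z^t-\Lambda(z^t-B^t)+\xi^t)$, then for a universal constant $c$,
\[
\sum_{t<T}\big\{\|z^{t+1}-z^t\|_2^2+\|\Lambda(z^{t+1}-B^t)\|_2^2\big\}
\le cR^2+c\sum_{t<T}\big\{\|\xi^t\|_2^2+\|B^{t+1}-B^t\|_2^2\big\}.
\]
\end{lemma}

Step~2(d) has this form on the high indices, with $\Lambda=\operatorname{diag}(\lambda_j/\lambda_*)$ and $\|\xi^t\|_2\le\mathsf n^t_e/\lambda_*$. Hence both $z^{t+1}-z^t$ and $\Lambda(z^{t+1}-B^{t,\hi})$ have aggregate norm at most $C(1+\mathsf M+\mathsf N/\lambda_*)$.

The change in $a^\lo$ is controlled by~\eqref{low} and the change in $b^t$. The change in $a^\hi$ is controlled by the changes in $\hat\theta^t$ and $z^t$. This proves~\eqref{II}. By Parseval's identity and~\eqref{low},
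\[
\mathsf e_e^{t+1}=\|\lambda(a_e^{t+1}-b_e^t)\|_2\le C_*\mathsf n_e^t+C\lambda_*\sum_c\|\Lambda(z_{e,c}^{t+1}-B_{e,c}^{t,\hi})\|_2 ,
\]
which proves~\eqref{III}.

\paragraph{Proof of~\eqref{IV}.}
We apply Lemma~\ref{LemRobust} pathwise to $(w^t,\hat w^t,\tilde m^t)$. By (L1), (L2) and the first claim of Lemma~\ref{LemPin},
\[
\varepsilon_t^2\le C\sum_e\big\{(\mathsf e^t_e)^2+(\mathsf n^t_e)^2\big\}.
\]
The initial divergences are at most $C$ per node. It follows that $H(F(\tilde m^t),\tilde m^t)$, $H(\tilde m^{t+1},\tilde m^t)$ and $w^{t+1}-w^t$ all have aggregate norm at most $C(1+\mathsf E+\mathsf N)$.

It remains to pass from $\tilde m$ to $m$. For $t\ge1$ we have $\tilde m^{t+1}-\tilde m^t=\Pin(w^t,m^t)-\Pin(w^{t-1},m^{t-1})$. Hence (L1) and (L2) give
\[
\|\tilde m_e^{t+1}-\tilde m_e^t\|_{L^2}\le C\|w_v^t-w_v^{t-1}\|_1+C\sum_{s\in N(v)}\big\{\mathsf e^t_{s\to v}+\mathsf e^{t-1}_{s\to v}+H(\tilde m^t_{s\to v},\tilde m^{t-1}_{s\to v})\big\},
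\]
and the triangle inequality bounds $\mathsf M$. Similarly,
\[
\|\bar m^t_e-F_e(m^t)\|_{L^2}\le C\Big\{H(F_e(\tilde m^t),\tilde m_e^t)+\mathsf e_e^t+\sum_{s\in N(v)}\mathsf e^t_{s\to v}\Big\}.
\]
Averaging over the output time proves~\eqref{IV}.

\subsubsection{Counting operations}\label{SecCost}

By Lemma~\ref{LemMC}, Step~1 and the initial lazy products cost $O(T)$ per edge. Refresh times are generated as geometric waiting times and stored in lists indexed by time. Each list is known one iteration early, so the values $X_J^{t-1}$ can be read while they are current. We have $\|\operatorname{diag}(\lambda_j)\|_\star\le K$. By Lemmas~\ref{LemMC} and~\ref{LemLazy}, there are thus $O(1)$ expected refreshes per edge and iteration. Each refresh reads at most $2d$ coordinates of the vectors $a$ or $z$ and changes one coordinate of one estimate. Steps~2(b) and~2(c) cost $O(1)$.

For Step~2(d), let $h$ be the current increment $\lambda_*^{-1}(\widehat{\lambda B}{}^{\,\hi}-\widehat{\lambda z})$. We store $z=\varrho\,(y+Qh)$ with scalars $\varrho,Q$, together with $\|y\|_2^2$, $\langle y,h\rangle$ and $\|h\|_2^2$.
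\begin{itemize}
\item When a refresh changes $h_j$, we adjust $y_j$ so that $z$ is unchanged, and update the three inner products.
\item To add $h$ to $z$, we increase $Q$ by $1/\varrho$.
\item To project, we compute $\|z\|_2$ from the inner products and rescale $\varrho$.
\end{itemize}
Each of these costs $O(1)$, and any coordinate of $z$ or $a$ can be read in $O(q)$ operations. Finally, since $\sum_j\lambda_j\le K$, only $O(\sqrt T)$ indices satisfy $\lambda_j^2\ge1/(TK^d)$. This bounds the size of the output and completes the proof. \qed

\subsection{Proof of Corollary~\ref{CorDist}}

\paragraph{Part (a).}
With one cell, $w\equiv1$ and $\Pin\propto F$. The proofs of~\eqref{I}--\eqref{III} do not use fineness, and they bound each edge in terms of adjacent edges. They therefore remain valid when the average over edges in $\mathsf N,\mathsf E,\mathsf M,\mathsf S$ is replaced by a maximum, taken outside the expectation.

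Let $\mathsf D^2=\max_e\sum_{t<T}\E\|\bar m_e^t-m_e^*\|_{L^2}^2$. We have
\[
\|\bar m_e^{t+1}-m_e^*\|_{L^2}\le C\mathsf e_e^{t+1}+\|F_e(m^t)-F_e(m^*)\|_{L^2},
\]
so~\eqref{contr} gives $\mathsf D\le C(1+\mathsf E)+\Gamma\mathsf D$. Comparing $\tilde m^{t+1}$ with $\Pin(1,m^*)$ through (L2) gives $\mathsf M\le C(1+\mathsf E+\mathsf D)$. Hence $\mathsf M+\mathsf D\le C(1+\mathsf E)/(1-\Gamma)$. Using this in place of~\eqref{IV}, we conclude as before that $\mathsf D$ is bounded. The error of the output is $\mathsf D^2/T$.

\paragraph{Part (b).}
By the Arzel\`a--Ascoli theorem, the collections of messages $\overline{\psi p}$ have compact closure $\mathcal K$ in $C(\X)^{\dE}$. By Theorem~\ref{ThmExact}, $\mathcal K$ contains a fixed point. We claim that on $\mathcal K$ the uniform distance to the set of fixed points is at most $C'\|F(m)-m\|_\infty$. If not, take a sequence $m_k$ along which the ratio of residual to distance tends to zero. A subsequence converges to a fixed point $m^*$. Nondegeneracy then gives $\|F(m_k)-m_k\|_\infty\ge c\|m_k-m^*\|_\infty$ for large $k$, a contradiction.

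Apply the claim to $F(\widehat m)\in\mathcal K$. By (L2), its uniform residual is at most $C'\sqrt{\Res(\widehat m)}$. Its $L^2$ distance from $\overline{\widehat m}$ obeys the same bound, and Theorem~\ref{ThmMain} finishes the proof. \qed

\subsection{Proof of Theorem~\ref{ThmLower}}

Divide both unit intervals into $N$ equal pieces. Let $h_i$ be the tent of height one on the $i$th piece of each interval, and take
\[
\psi_v=2+\sigma\sum_{i=1}^N\epsilon_{v,i}h_i
\]
with uniform random signs. An evaluation reveals at most one sign. Given the transcript of the algorithm, the unrevealed signs are independent and uniform.

Fix $v$, drop it from the notation, and let $Q$ be the set of revealed indices. Let $\hat f$ be a function of the transcript, and let $f$ be a function of the transcript and the signs. Write $\partial_if$ for half the change in $f$ when $\epsilon_i$ goes from $-1$ to $1$, with the transcript held fixed. Then
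\[
\E\Big[(f-\hat f)\sum_{i\notin Q}\epsilon_i\Big]=\E\sum_{i\notin Q}\partial_if,\qquad
\E\Big(\sum_{i\notin Q}\epsilon_i\Big)^2\le N .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\E(f-\hat f)^2\ge\frac1N\Big(\E\sum_{i\notin Q}\partial_if\Big)^2 .
\end{equation}

\paragraph{Part (a).}
Take independent signs at all nodes. For $e=(v\to u)$ and the output $m$, let $\hat f=\int\sigma\bar m_e\,d\mu$ and $f=\int\sigma F_e(m)\,d\mu$. Then $|f-\hat f|\le\|\bar m_e-F_e(m)\|_{L^2}$. Moreover,
\[
f=\frac12\cdot\frac{S_+-S_-}{S_++S_-},
\]
where $S_\pm$ are the integrals of $\psi_v\prod_{s\ne u}\bar m_{s\to v}$ over the two intervals. By regularity, $S_\pm$ are bounded above and below by constants depending on $d$. Raising one sign increases $S_+$ and decreases $S_-$, each by at least $c_d/N$. Hence $\partial_if\ge c_d/N$.

If the expected number of evaluations is at most $|V|N/4$, then at least half the nodes have $\E|Q|\le N/2$. By~\eqref{cs}, this forces $\E\Res\ge c_d/N$. Taking $N$ to be a small multiple of $1/\delta$ proves the claim.

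\paragraph{Part (b).}
At a fixed point, $m_e=1+\frac12\sigma\tanh\xi_e$, where
\[
\xi_{v\to u}=H_v+\sum_{s\in N(v)\setminus u}\varphi(\xi_{s\to v}),\qquad
\varphi(\xi)=\operatorname{artanh}\big(\tfrac12\tanh\xi\big),\qquad
\tanh H_v=\frac{\int\sigma\psi_v\,d\mu}{\int\psi_v\,d\mu}.
\]
Direct differentiation gives $\varphi'>0$ and
\begin{equation}\label{crit}
\tfrac34\tanh^2\xi\le1-2\varphi'(\xi)\le\tanh^2\xi .
\end{equation}
Each sum has two terms, so the update strictly decreases distances in $\ell^\infty$. The fixed point is therefore unique.

Now use the same signs at all four nodes, with mean $\bar\epsilon$. Then all $H_v$ equal $\operatorname{artanh}(\bar\epsilon/4)$, and all $\xi_e$ equal the solution $\xi$ of $\xi-2\varphi(\xi)=H_v$. This solution is bounded and increasing in $\bar\epsilon$, and~\eqref{crit} gives $|\xi|\le C|\bar\epsilon|^{1/3}$. Let $f=\int\sigma m_e^*\,d\mu=\frac12\tanh\xi$, so that $\partial_if\ge0$.

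With probability at least $3/4$ we have $|\bar\epsilon|\le2/\sqrt N$. On this event $\xi^2\le CN^{-1/3}$ for both values of any one sign, so the upper bound in~\eqref{crit} gives $\partial_if\ge cN^{-2/3}$. If $\E|Q|\le N/4$, then $\E\sum_{i\notin Q}\partial_if\ge cN^{1/3}/2$. By~\eqref{cs}, the squared error is at least $c^2N^{-1/3}/4$. Taking $N$ to be a small multiple of $\delta^{-3}$ completes the proof. \qed

\section{Conclusion}

For kernel potentials on graphs of bounded degree, solving the BP equations to mean-squared residual $\delta$ costs $\Theta(1/\delta)$ operations per edge, whether or not BP itself converges. This is the order needed to estimate a single integral by Monte Carlo. The same order holds for the distance to the fixed point under contractivity or nondegeneracy, and it can fail otherwise.

Two questions remain. First, without contractivity our guarantee averages over edges. Replacing $\delta$ by $\delta/|\dE|$ controls every edge, but we do not know whether this extra factor can be avoided. Second, the constant in Theorem~\ref{ThmMain} grows at least exponentially with the degree and depends on the number of cells. We have not tried to optimize it, and we make no claim about practical performance.

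\appendix

\section{Proof of Lemma~\ref{LemMC}}

Let $k\le d$ be the length of $J$. Put $I_{iJ}=\int_c\chi_i\phi_J\psi_v\,d\mu$, with estimate $\hat I_{iJ}$ (zero for discarded entries), and put $V_{iJ}=\int\chi_i^2\phi_J^2\,d\mu$ and $V_J=\int\phi_J^2\,d\mu$. Condition~A and Bessel's inequality give
\[
\sum_i\gamma_i\le K,\quad\sum_J\lambda_J\le K^k,\quad\sum_i\gamma_iV_{iJ}\le KV_J,\quad\sum_J\lambda_JV_J\le K^k,\quad\sum_iI_{iJ}^2\le K^2V_J .
\]
At most $T\sum_{i,J}\gamma_i^2\lambda_J\le CT$ entries are retained. The eigenvalues are sorted, so nested loops list these entries in $O(d)$ operations each. The total number of draws is at most $CT+T\sum_{i,J}\gamma_i\lambda_J\le CT$.

A retained entry has $\operatorname{var}\hat I_{iJ}\le K^2V_{iJ}/(T\gamma_i\lambda_J)$, and a discarded entry has $M_{iJ}^2\le\lambda_JI_{iJ}^2/T$. Hence
\[
\E\|\widehat M-M\|_F^2\le\frac{K^2}T\sum_{i,J}\gamma_i\lambda_JV_{iJ}+\frac1T\sum_{i,J}\lambda_JI_{iJ}^2\le\frac{2K^{k+3}}T .
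\]
For retained entries $1/(T\gamma_i\lambda_J)\le\gamma_i$, so $\E\sum_i\hat I_{iJ}^2\le2K^3V_J$. By H\"older's inequality and then Cauchy--Schwarz,
\[
\E\|\widehat M\|_\star\le\sum_J\lambda_J\Big(\sum_i\gamma_i\Big)\,\E\Big(\sum_i\hat I_{iJ}^2\Big)^{1/2}
\le\sqrt2K^{5/2}\sum_J\lambda_J\sqrt{V_J}\le\sqrt2K^{k+5/2}.
\]

\section{Proof of Lemma~\ref{LemLazy}}

The definition of $\pi$ gives $\sum_{i,J}\pi_{iJ}\le A\|M\|_\star$. It also gives, for every $J$,
\begin{equation}\label{col}
\sum_{i:\,\pi_{iJ}<1}M_{iJ}^2/\pi_{iJ}^2\le A^{-2}.
\end{equation}
Fix an entry, and write $u_t=g^t_{iJ}-X_J^t$ and $\Delta_t=X^t_J-X_J^{t-1}$. If $\pi=1$, then $u_t=0$ for all $t$. In general, $u_t=\Delta_t(1-\pi)/\pi$ after a refresh, and $u_t=u_{t-1}-\Delta_t$ otherwise.

Conditionally on the past and on $X^t$, the error $u_t$ has mean $(1-\pi)u_{t-1}$, and distinct entries are independent. Since $u_0=0$, induction shows that $\E[u_tu'_t]=0$ for distinct entries. Next, the inequality $(u-\Delta)^2\le(1+\pi/2)u^2+(1+2/\pi)\Delta^2$ gives
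\[
\E u_t^2\le(1-\pi/2)\,\E u_{t-1}^2+(3/\pi)\,\E\Delta_t^2 .
\]
Summing over time, $\sum_t\E u_t^2\le6\pi^{-2}\sum_t\E\Delta_t^2$. Multiply by $M_{iJ}^2$, sum over the entries, and apply~\eqref{col}.

\section{Proof of Lemma~\ref{LemPin}}\label{AppPin}

\paragraph{The kernel.}
Probability densities satisfy $\frac12\|P-Q\|_{L^1}\le\tanh(H(P,Q)/4)$. Indeed, if $P/Q\in[a,b]$, then convexity gives
\[
\int(P-Q)_+\,d\mu\le\frac{(b-1)(1-a)}{b-a}\le\frac{\sqrt b-\sqrt a}{\sqrt b+\sqrt a}.
\]
Let $g=\log(p/p')$ and $h=\log(\psi p/\psi p')$, and let $P_r^x$ be the density proportional to $\psi_{uv}(x,\cdot)e^{rg}p'$. Then
\[
h(x)-h(x')=\int_0^1\!\!\int g\,(P_r^x-P_r^{x'})\,d\mu\,dr .
\]
We always have $H(P_r^x,P_r^{x'})\le2\log K$, and this improves to $2\zeta$ when $x,x'$ share a cell. Since $\tanh(\frac12\log K)=\kappa$ and $\tanh(\zeta/2)\le\zeta/2$, it follows that
\begin{equation}\label{birk}
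\rho(\psi p,\psi p')\le H(p,p').
\end{equation}
Interpolating linearly instead, with $m_r=\psi(p'+r(p-p'))$, gives
\[
h(x)-h(x')=\int_0^1\!\!\int\Big\{\frac{\psi_{uv}(x,y)}{m_r(x)}-\frac{\psi_{uv}(x',y)}{m_r(x')}\Big\}(p-p')(y)\,\mu(dy)\,dr .
\]
The bracket is at most $K$ in absolute value, and at most $2\zeta K$ when $x,x'$ share a cell. As $\kappa\ge1/3$, we get $\rho(\psi p,\psi p')\le4K\|p-p'\|_{L^1}$.

\paragraph{Dependence on the messages.}
Let $h_e=\log(m_e/m'_e)$, $\rho_e=\rho(m_e,m_e')$ and $S=\sum_{s\in N(v)}h_{s\to v}$. Up to an additive constant, on the cell $c$,
\[
\log\frac{p_{v\to u}(w,m)}{p_{v\to u}(w,m')}=\Big\{S-\log\frac{Z_{v,c}(m)}{Z_{v,c}(m')}\Big\}-h_{u\to v}.
\]
The ratio $Z_{v,c}(m)/Z_{v,c}(m')$ is a weighted average of $e^S$ over $c$. Hence the bracket is at most $\frac\zeta2\sum_s\rho_{s\to v}$ in absolute value. By~\eqref{birk},
\[
\rho(\Pin_{v\to u}(w,m),\Pin_{v\to u}(w,m'))\le\kappa\,\rho_{u\to v}+\zeta\sum_{s\in N(v)}\rho_{s\to v}.
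\]
Taking Euclidean norms gives the factor $\kappa+\zeta d=K/(K+1)$, which is~\eqref{pin1}. The same averaging shows that $H(\omega_v(m),\omega_v(m'))\le\sum_s\rho_{s\to v}$, which gives~\eqref{pin2}.

\paragraph{Dependence on the weights.}
The densities $\tau_v,\tau'_v$ associated with $w,w'$ satisfy $\|\tau_v-\tau_v'\|_{L^1}=\|w_v-w'_v\|_1$. We have $p_{v\to u}\propto\tau_v/m_{u\to v}$, and $1/m_{u\to v}\in[1/K,1]$. Normalizing therefore gives~\eqref{pin3}, and~\eqref{pin4} follows from the first claim of the lemma.

\section{Proof of Lemma~\ref{LemTrack}}\label{AppTrack}

All norms are Euclidean. Fix $t$, and write $\Delta=z^{t+1}-z^t$ and $n=z^{t+1}-B^t$. The projection is radial, so there is $\vartheta\ge0$, nonzero only if $\|z^{t+1}\|=3R$, such that
\begin{equation}\label{kkt}
\Lambda n+\vartheta z^{t+1}=\xi^t-(I-\Lambda)\Delta=:g .
\end{equation}
Equivalently, $(\Lambda+\vartheta I)n=g-\vartheta B^t$. If $\vartheta>0$, then $2R\le\|n\|\le\|g\|/\vartheta+R$, and so $\vartheta R\le\|g\|$. In all cases,
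\begin{equation}\label{slater}
\|\Lambda n\|\le\|g\|+\vartheta R\le2\|g\|\le2\|\xi^t\|+2\|\Delta\|.
\end{equation}
Let $U_t(z)=\frac12\langle z-B^t,\Lambda(z-B^t)\rangle$. Since $\vartheta\langle z^{t+1},\Delta\rangle\ge0$, equation~\eqref{kkt} gives
\[
U_t(z^{t+1})-U_t(z^t)=\langle\Lambda n,\Delta\rangle-\tfrac12\langle\Delta,\Lambda\Delta\rangle
\le\langle\xi^t,\Delta\rangle-\tfrac12\|\Delta\|^2\le\|\xi^t\|^2-\tfrac14\|\Delta\|^2 .
\]
With $b=\|B^{t+1}-B^t\|$, inequality~\eqref{slater} gives
\[
U_{t+1}(z^{t+1})-U_t(z^{t+1})\le\|\Lambda n\|\,b+\tfrac12b^2\le\tfrac18\|\Delta\|^2+\|\xi^t\|^2+10b^2 .
\]
Add these two bounds and sum over $t$, using $U_0(0)\le R^2/2$ and $U_T\ge0$. This bounds $\sum_t\|z^{t+1}-z^t\|^2$ as claimed, and~\eqref{slater} bounds the remaining term.

\begin{thebibliography}{99}
\bibitem{Bak} N.~S. Bakhvalov. On the approximate calculation of multiple integrals. \emph{Vestnik Moskov. Univ.}, 4:3--18, 1959.
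\bibitem{Bir} G.~Birkhoff. Extensions of Jentzsch's theorem. \emph{Trans. Amer. Math. Soc.}, 85:219--227, 1957.
\bibitem{FL} J.~Franklin and J.~Lorenz. On the scaling of multidimensional matrices. \emph{Linear Algebra Appl.}, 114/115:717--735, 1989.
\bibitem{Hei} S.~Heinrich. Monte Carlo complexity of global solution of integral equations. \emph{J. Complexity}, 14:151--175, 1998.
\bibitem{IM} A.~Ihler and D.~McAllester. Particle belief propagation. In \emph{AISTATS}, 2009.
\bibitem{KTT} Y.~Khoo, T.~Tang and K.-C. Toh. A Bregman ADMM for Bethe variational problem. arXiv:2502.04613, 2025.
\bibitem{MF} H.~Mine and M.~Fukushima. A minimization method for the sum of a convex function and a continuously differentiable function. \emph{J. Optim. Theory Appl.}, 33:9--23, 1981.
\bibitem{NW} N.~Noorshams and M.~J. Wainwright. Belief propagation for continuous state spaces: Stochastic message-passing with quantitative guarantees. \emph{J. Mach. Learn. Res.}, 14:2799--2835, 2013. Theorem numbers refer to arXiv:1212.3850.
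\bibitem{Shin} J.~Shin. The complexity of approximating a Bethe equilibrium. In \emph{AISTATS}, 2012. Full version: arXiv:1109.1724.
\bibitem{Song} L.~Song, A.~Gretton, D.~Bickson, Y.~Low and C.~Guestrin. Kernel belief propagation. In \emph{AISTATS}, 2011.
\bibitem{Sud} E.~Sudderth, A.~Ihler, W.~Freeman and A.~Willsky. Nonparametric belief propagation. In \emph{CVPR}, 2003.
\bibitem{TW} Y.~W. Teh and M.~Welling. The unified propagation and scaling algorithm. In \emph{NIPS}, 2001.
\bibitem{TR} A.~Tyurin and P.~Richt\'arik. DASHA: Distributed nonconvex optimization with communication compression, optimal oracle complexity, and no client synchronization. arXiv:2202.01268, 2022.
\bibitem{WT} M.~Welling and Y.~W. Teh. Belief optimization for binary networks: A stable alternative to loopy belief propagation. In \emph{UAI}, 2001.
\bibitem{YFW} J.~Yedidia, W.~Freeman and Y.~Weiss. Constructing free-energy approximations and generalized belief propagation algorithms. \emph{IEEE Trans. Inform. Theory}, 51:2282--2312, 2005.
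\bibitem{Yui} A.~Yuille. CCCP algorithms to minimize the Bethe and Kikuchi free energies: Convergent alternatives to belief propagation. \emph{Neural Comput.}, 14:1691--1722, 2002.
\end{thebibliography}

\end{document}
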